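\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\MM{\mathcal M}
\def\XX{\mathcal X}
\def\LL{\mathcal L}
\def\eps{\varepsilon}
\def\dx{\partial_x}
\def\dy{\partial_y}
\def\dt{\partial_t}
\def\de{\partial_\eta}
\def\wy{\langle y\rangle}
\def\tu{\tilde u}
\def\tv{\tilde v}
\def\tom{\tilde\omega}
\def\en{\mathsf e}
\def\fl{\mathsf j}
\DeclareMathOperator{\dist}{dist}

\title[Multiple monotonicity regions]{A short proof of local well-posedness for the Prandtl and the hydrostatic Euler equations with multiple monotonicity regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
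Kukavica, Masmoudi, Vicol, and Wong proved that the Prandtl equations are locally well-posed when the wall is covered by intervals over which the datum is increasing, decreasing, or tangentially analytic. We give a simpler proof. The analytic solutions come from the contraction principle, and they are matched with the monotone ones by a local energy inequality that has no boundary terms. We also treat the companion theorem for the hydrostatic Euler equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two models of thin fluid layers, the Prandtl equations and the hydrostatic Euler equations. In both of them
\begin{itemize}
\item the normal velocity costs one tangential derivative,
\item this loss can be absorbed by analyticity, or cancelled under a sign condition, and
\item by \cite{KMVW}, different remedies may be used over different parts of the wall.
\end{itemize}
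Our purpose is to simplify the proof of the last fact.

\subsection{The Prandtl Equations}
For $x\in\RR$ and $y>0$, the system is
\begin{align}
&\dt u-\dy^2u+u\dx u+v\dy u=\dt U+U\dx U,\qquad v=-\dy^{-1}\dx u,\label{P1}\\
&u|_{y=0}=0,\qquad \lim_{y\to\infty}u=U,\qquad u|_{t=0}=u_0,\label{P2}
\end{align}
where $\dy^{-1}=\int_0^y$ and the outer flow $U(x,t)$ is given. Solutions are understood to be classical for $y,t>0$ and to attain $u_0$ in $L^2_{\rm loc}$. The vorticity $\omega=\dy u$ obeys $\LL\omega=0$, where $\LL=\dt+u\dx+v\dy-\dy^2$.

\subsection*{Summary of previous results}
Monotone data were first treated by Oleinik (cf.~\cite{OS}), and later by energy methods in \cite{AWXY,MW1}. For analytic data see \cite{SC,LCS,KV}, for Gevrey data \cite{DG}, and for linear ill-posedness in Sobolev spaces \cite{GD}. The recent papers \cite{JLY,ZW} deal with global monotone solutions and with degenerate critical points; in both the vorticity keeps one sign. For mixed data, the only proof we know is that of \cite{KMVW}, which is surveyed in \cite{MM}.

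\subsection*{Main results}
Theorem~\ref{thm:P} below is the general theorem of \cite{KMVW}, with the quantitative conclusions of their model case. One point in their statement needs correction: monotonicity persists on intervals whose ends recede at speed $\sup|U|$, and not always on the initial intervals (Remark~\ref{rem:sharp}).

We keep their plan, which is to solve locally in $x$ and to glue by finite speed of propagation. Like them, we quote the theorem of Masmoudi and Wong on periodic, everywhere increasing data. We use no other result on the Prandtl equations. There are three simplifications.

First, \cite{KMVW} import the analytic energy estimates of \cite{KV}, couple them to a differential equation for the radius, and then run an iteration. We keep only the change of variables of \cite{KV}. The rest is replaced by a contraction that rests on two elementary integrals (Lemma~\ref{lem:Duhamel}). The norm combines the weights of Walter \cite{Wa} and Caflisch \cite{Ca} with the time weight of Fujita and Kato \cite{FK}. Duhamel's formula was used for this problem in \cite{SC,LCS}.

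Second, the glueing in \cite{KMVW} estimates a vorticity equation with a Robin condition term by term, using trace and Hardy inequalities and the behavior of both solutions as $y\to\infty$. We use the same cancellation, due to \cite{AWXY,MW1}, in the conservation form found in \cite{AWXY} for the linearized problem. However, we stay at the level of the velocity, transport in $x$ by the monotone solution, and use a Gaussian weight, as in the classical uniqueness theory for the heat equation. No boundary term appears, and the weight absorbs all lower order terms at once (Lemma~\ref{lem:glue}).

Third, all pieces are glued in one step, so no monotone theory on the whole line is needed. We also prove two facts that are only asserted in \cite{KMVW}: the existence of admissible periodic extensions, and analyticity in the original variables.

\subsection{The Hydrostatic Euler Equations}
On $\RR\times(0,1)$, with $u$ normalized to have zero vertical mean, the vorticity formulation is
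\begin{equation}\label{HE}
\dt\omega+u\dx\omega+v\dy\omega=0,\qquad u=\dy^{-1}\omega-\int_0^1\dy^{-1}\omega\,dy,\qquad v=-\dy^{-1}\dx u .
\end{equation}

\subsection*{Summary of previous results}
Sobolev solutions exist under the Rayleigh condition $\dy\omega>0$ \cite{Br,MW2}, and analytic solutions exist without it \cite{KTVZ}. The mixed case is again due to \cite{KMVW}.

\subsection*{Main results}
We prove their result as Theorem~\ref{thm:HE}. Here the original argument is already brief. We only condense it, by writing its energy estimate as a local balance law.

\section{The main result for the Prandtl equations}

\subsection{Oleinik solutions and finite speed of propagation}
Given $M\ge0$ and an open interval $I$, let
\[
I_t=\{x:[x-Mt,x+Mt]\subset I\}.
\]
For the Prandtl equations we take $M=\sup|U|$.

\begin{lemma}\label{lem:cone}
Let $K$ be a bounded interval, and let $\en\ge0$ and $\fl$ be integrable on $\{x\in K_t,\ 0<t<T\}$. Assume that $|\fl|\le M\en$, that $\dt\en+\dx\fl\le C\en$ in distributions, and that $\int_{K_t}\en\,dx\to0$ as $t\to0$. Then $\en=0$.
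\end{lemma}

\begin{proof}
For $\eps>0$, the function $\chi=(\dist(x,\RR\setminus K)-Mt-\eps)_+$ obeys $\dt\chi+M|\dx\chi|=0$ almost everywhere. Hence $\exp(-Ct)\int\chi\,\en\,dx$ is nonincreasing.
\end{proof}

Fix an even integer $s\ge4$, and let $\gamma\ge1$, $\sigma>\gamma+1/2$, and $\delta\in(0,1/4)$. Write $\wy=1+y$ and
\[
\|f\|_{H^{s,\gamma}_{\rm uloc}(I)}=\sup_{K\subset I,\ |K|\le1}\ \sum_{|\beta|\le s}\|\wy^{\gamma+\beta_2}\partial^\beta f\|_{L^2(K\times\RR_+)},
\]
where $K$ runs over intervals. We write $u\in\MM^\pm_\delta(I)$ if $u-U\in H^{s,\gamma-1}_{\rm uloc}(I)$, $\omega\in H^{s,\gamma}_{\rm uloc}(I)$, and
\begin{equation}\label{Ol}
\pm\wy^\sigma\omega\ge\delta,\qquad\sum_{|\beta|\le2}|\wy^{\sigma+\beta_2}\partial^\beta\omega|\le\delta^{-2}\qquad\text{on }I\times\RR_+ .
\end{equation}
A solution is called \emph{monotone} on $I_t$ if, for some $\delta'>0$ and a fixed sign, $u(t)\in\MM^\pm_{\delta'}(I_t)$ with norms bounded in $t$. Such a solution obeys $|u|\le|U|\le M$. Also, $\dx^ku=\dy^{-1}\dx^k\omega$ is bounded for $k\le3$, so that
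\begin{equation}\label{uv}
|\partial^\beta u|\le C\wy^{-\beta_2},\qquad|\partial^\beta v|\le C\wy^{1-\beta_2},\qquad|\beta|\le2 .
\end{equation}
If we use \eqref{P1} to trade each $\dt$ for $\dy^2$ and terms of lower order, the identities $\dt^ku|_{y=0}=0$ become
\begin{equation}\label{comp}
\dy^{2k}u=Q_k\quad\text{at }y=0,\qquad0\le k\le s/2 .
\end{equation}
Here $Q_0=0$, and $Q_k$ is a polynomial in derivatives of $U$ and in spatial derivatives of $u$ of order less than $2k$. These are the usual compatibility conditions. The hypothesis on an interval of monotonicity $I$ is the following.

\begin{itemize}
\item[(M$^\pm$)] We have $u_0\in\MM^\pm_{2\delta}(I)$, the conditions \eqref{comp} hold on $I$ at $t=0$, and $\dt^l\dx^kU$ is bounded for $x\in I$ and $2l+k\le s+9$.
\end{itemize}

\begin{theorem}[Masmoudi and Wong]\label{thm:MW}
Let $u_0$ and $U$ be $1$-periodic in $x$ and satisfy {\rm(M$^+$)} on $\RR$. Then there is a periodic monotone solution $u(t)\in\MM^+_{\delta'}(\RR)$, $0\le t\le T$, with $u-U$ and $\omega$ weakly continuous in $H^s$. The numbers $T,\delta'>0$ and the norms of the solution are controlled by $s,\gamma,\sigma,\delta$ and the norms in {\rm(M$^+$)}.
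\end{theorem}

This is \cite[Theorem~2.2 and Proposition~5.3]{MW1}, applied with a parameter $\delta'$ so small that their additional condition for $s=4$ holds.

\subsection{Local existence with multiple monotonicity regions}
Fix $\alpha>1/2$ and let $E=L^2(\RR_+,\wy^{2\alpha}dy)$, with norm $\|\cdot\|$. For an interval $J$, set $J^r=\{x\in\mathbb C:\dist(x,J)<r\}$. The hypothesis on an interval of analyticity $J$ is the following.

\begin{itemize}
\item[(A)] For some $r\in(0,1)$, the data extend holomorphically in $x$ from $J^{3r}\cap\RR$ to $J^{3r}$. There $u_0-U(\cdot,0)$ is bounded with values in $E$, and $U$, $\dt U$ are bounded and continuous.
\end{itemize}

Following \cite{KV}, we write
\begin{equation}\label{A}
u=U+w(x,\eta,t),\qquad\eta=A(x,t)y,\qquad\dt A+U\dx A=A\dx U,\qquad A|_{t=0}=1 .
\end{equation}
Thus $\log A$ is the integral of $\dx U$ along the complex characteristics of $U$. For small times, $A$ is holomorphic on $J^{2r}$, with $A-1=O(t)$ and $|A^2-1|\le1/4$. On $J^r$ it follows that $\dx A=O(t)$ and $\dt A=O(1)$. A solution is called \emph{tangentially analytic} on $J$ if, for some $\rho>0$, the map $x\mapsto(w,\de w)$ has a bounded holomorphic extension
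\[
J^\rho\to L^\infty(0,T;E)\times L^2(0,T;E).
\]

\begin{theorem}\label{thm:P}
Let $\RR$ be covered by finitely many open intervals $I$ on which {\rm(M$^+$)} or {\rm(M$^-$)} holds, and $J$ on which {\rm(A)} holds. Then for some $T>0$ there is exactly one solution of \eqref{P1}--\eqref{P2} on $[0,T]$ that is monotone on each $I_t$ and tangentially analytic on each $J$. Moreover:
\begin{itemize}
\item[(i)] $u(t)\in\MM^\pm_\delta(I_t)$, and $u-U$ and $\omega$ lie in $C_w([0,t];H^s(K\times\RR_+))$ for bounded intervals $K\subset I_t$;
\item[(ii)] for $t>0$, the function $u(t)$ is real analytic on $J\times(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
This corresponds to \cite[Theorem~2.3]{KMVW}. Their Theorem~2.2 is the case $J=(-\tau_0,\tau_0)$, $I=\pm(\tau_0/2,\infty)$. We do not need their smallness of $\delta$ when $s=4$.

For bounded $J$, the inequalities of Cauchy and Sobolev show that tangential analyticity is equivalent to their condition $\bar u\in L^\infty X_\tau\cap L^2Y_\tau\cap L^2Z_\tau$ for some $\tau>0$, where $\bar u=w+(1+\eta^2)^{-\theta/2}U$ and $\theta$ is large. Likewise, (A) is the analyticity of $\bar u_0$, $U$, and the pressure gradient used there, with their convention that analytic data are analytic slightly beyond $J$. Their Theorem~2.3 places the analytic norm on $\omega_0$ without specifying the weight. We read it with the weight $\wy^{\alpha+1}$, for which Hardy's inequality gives the hypothesis used in their proof.

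The conditions \eqref{comp} with $k\ge1$ are not listed in \cite{KMVW,MW1}. They are forced by the conclusion $\omega\in C_wH^s$, so nothing is lost by assuming them.
\end{remark}

The proof of Theorem~\ref{thm:P} has four steps:
\begin{itemize}
\item subsection~\ref{sec:an} produces an analytic solution over a neighborhood of each $J$;
\item subsection~\ref{sec:mo} produces a monotone solution over each short subinterval of an $I$;
\item subsection~\ref{sec:gl} shows that these solutions fit together;
\item subsection~\ref{sec:un} proves uniqueness.
\end{itemize}

\subsubsection{Construction of the analytic solutions}\label{sec:an}
With $V=-A\,\dx\de^{-1}(w/A)$, the substitution \eqref{A} gives
\begin{equation}\label{chain}
\dx u=\dx U+\dx w+y\,\dx A\,\de w,\qquad v=-y\,\dx U+(V-y\,w\,\dx A)/A .
\end{equation}
In \eqref{P1}, the terms containing $y\,\de w$ cancel by the equation for $A$. Hence $f=w+e^{-\eta}U$, which vanishes at $\eta=0$, must solve
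\begin{equation}\label{f}
\dt f-A^2\de^2f=F(f):=e^{-\eta}(\dt U-A^2U)-\dx\bigl(Uw+\tfrac12w^2\bigr)-V\de w .
\end{equation}
For each complex $x$, the Dirichlet propagator $H(t,t')$ of the left side has the kernel
\[
G(\eta-\eta')-G(\eta+\eta'),\qquad G(\xi)=(4\pi\vartheta)^{-1/2}e^{-\xi^2/4\vartheta},\qquad\vartheta=\int_{t'}^tA^2 .
\]
Since $|\vartheta-(t-t')|\le(t-t')/4$, the usual Gaussian bounds hold. Young's inequality and $\langle\eta\rangle\le\langle\eta'\rangle(1+|\eta-\eta'|)$ then give
\begin{equation}\label{heat}
\|H(t,t')g\|+\sqrt{t-t'}\,\|\de H(t,t')g\|\le C\|g\| .
\end{equation}
We solve \eqref{f} in the form
\begin{equation}\label{mild}
f=H(t,0)f_0+\int_0^tH(t,t')F(f)(t')\,dt' .
\end{equation}
For large $\lambda$, let
\[
d(x,t)=r-\dist(x,J)-\lambda\sqrt t,\qquad\Delta=\{(x,t)\in\mathbb C\times(0,\infty):d>0\}.
\]
On $\Delta$ we have $d<1$ and $\lambda\sqrt t<1$. Let $\XX$ be the Banach space of those $f$ for which $f,\de f\colon\Delta\to E$ are continuous and holomorphic in $x$, and
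\[
\|f\|_\XX=\sup_\Delta\bigl(\|f\|+t^{1/2}\|\de f\|+d^{1/4}\|\dx f\|\bigr)<\infty .
\]
The constants in the next lemma and in \eqref{Lip} do not depend on $\lambda$.

\begin{lemma}\label{lem:Duhamel}
Let $F\colon\Delta\to E$ be continuous and holomorphic in $x$, with $\|F\|\le t^{-1/2}d^{-1/4}$. Then $g=\int_0^tH(t,t')F(t')\,dt'$ obeys $\|g\|_\XX\le C/\lambda$.
\end{lemma}

\begin{proof}
Let $(x,t)\in\Delta$. Since $d(x,t')\ge\lambda(\sqrt t-\sqrt{t'})$, the bound \eqref{heat} and scaling give
\[
\|g\|+\sqrt t\,\|\de g\|\le C\int_0^t\frac{\sqrt t\,dt'}{\sqrt{t-t'}\,\sqrt{t'}\,\bigl(\lambda(\sqrt t-\sqrt{t'})\bigr)^{1/4}}\le\frac C\lambda(\lambda\sqrt t)^{3/4}\le\frac C\lambda .
\]
Cauchy's inequality for $H(t,t')F(t')$, on the disc of radius $d(x,t')/2$ about $x$, gives
\[
\|\dx g\|\le C\int_0^t\frac{dt'}{\sqrt{t'}\,d(x,t')^{5/4}}\le\frac C\lambda\,d(x,t)^{-1/4}.\qedhere
\]
\end{proof}

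We have $\|g\|_{L^\infty}\le\|g\|+\|\de g\|$ and, since $\alpha>1/2$, also $\|\de^{-1}g\|_{L^\infty}\le C\|g\|$. Thus each term of the quadratic expression $F$ costs at most one $\dx$ and one $\de$, on different factors. Consequently
\begin{equation}\label{Lip}
\begin{aligned}
\|F(f)\|&\le C(1+\|f\|+\|\dx f\|)(1+\|f\|+\|\de f\|),\\
t^{1/2}d^{1/4}\|F(f)-F(g)\|&\le C(1+\|f\|_\XX+\|g\|_\XX)\|f-g\|_\XX .
\end{aligned}
\end{equation}
By \eqref{heat} on $J^{2r}$, we have $\|H(t,0)f_0\|_\XX\le C_0$ with $C_0$ independent of $\lambda$. For large $\lambda$, the right side of \eqref{mild} is therefore a contraction of the ball of radius $C_0+1$ in $\XX$. Its fixed point $f$ is real for real $x$.

Choose $T$ with $\lambda\sqrt T\le r/4$, so that $d\ge r/4$ on $J^{r/2}\times(0,T]$. There $F(f)$ is bounded in $L^1(0,T;E)$. As $\operatorname{Re}A^2\ge3/4$, the energy inequality for \eqref{f} bounds $\de f$ in $L^2(0,T;E)$. We obtain a tangentially analytic solution $u^J$ on $J'=J^{r/4}\cap\RR$.

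\smallskip\noindent\emph{Regularity.}
We use the parameter trick of Angenent \cite{An}. For $\mu\in(-1,1)$ let $\Phi_t(\eta)=\eta+\mu t\tanh\eta$, and rewrite \eqref{mild} as an equation for $f(x,\Phi_t(\eta),t)$. This inserts bounded factors $(\de\Phi)^{\pm1}$, replaces $e^{-\eta}$ by $e^{-\Phi}$, and changes the arguments of $G$ to
\[
\Phi_t(\eta)\mp\Phi_{t'}(\eta')=(\eta\mp\eta')(1+O(t))+O(t-t').
\]
All these expressions are holomorphic in $\mu$ on the complex unit disc. For small $t$, the Gaussian bounds, \eqref{heat}, and \eqref{Lip} hold there uniformly. So, if $\lambda$ was chosen large enough, the Picard iterates converge uniformly in $\mu$. For real $\mu$ they are the original iterates composed with $\Phi_t$. Hence $f(x,\eta+\mu t\tanh\eta,t)$ extends holomorphically in $(x,\mu)$, continuously in $\eta,t>0$. This proves (ii), and shows that $u^J$ is a classical solution.

\begin{lemma}\label{lem:an}
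A solution $u^*$ with the same data that is tangentially analytic on an interval $J_*\subset J'$ equals $u^J$ there.
\end{lemma}

\begin{proof}
The corresponding $f^*$ obeys \eqref{mild} for real $x$, and hence on some $J_*^\rho$. After decreasing $\rho$, both $\|f^*\|$ and $\|\dx f^*\|$ are bounded. By \eqref{heat} and \eqref{Lip},
\[
\|\de f^*(t)\|\le Ct^{-1/2}+C\int_0^t(t-t')^{-1/2}\|\de f^*(t')\|\,dt' .
\]
Substituting this inequality into itself gives $\|\de f^*\|\le Ct^{-1/2}+C\int_0^t\|\de f^*\|\le Ct^{-1/2}$. Thus $f$ and $f^*$ lie in the space $\XX$ built on $J_*^\rho$, with norms bounded independently of $\lambda$. For large $\lambda$, the contraction estimate gives $f=f^*$ on $J_*$, and so on $J_*^\rho$, up to a time that depends only on $\rho$ and these bounds. Finitely many repetitions reach $T$.
\end{proof}

\subsubsection{Construction of the monotone solutions}\label{sec:mo}
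Fix $\ell\in(0,1/2]$, smaller than the length of every $I$, such that each interval of length $\ell$ lies in a member of the cover. Let $K\subset I$ be an open interval of length $\ell$. No constant below depends on $K$. By the symmetry $(x,u,U)\mapsto(-x,-u,-U)$, we may assume (M$^+$).

Let $R$ extend functions of $x\in K$ to $1$-periodic functions, by a reflection of high order and a cutoff. Since $|\dx R\omega_0|\le C\wy^{-\sigma}$, we have $R\omega_0\ge\delta\wy^{-\sigma}$ over a neighborhood of $\overline K$. Compose $Ru_0$ and $RU$ with a smooth $1$-periodic map of $\RR$ into this neighborhood that is the identity on $K$. The new data agree with the old ones over $K$. They satisfy (M$^+$) on $\RR$ with a smaller $\delta$, except for \eqref{comp} with $k\ge1$.

We restore these conditions for $k=1,\dots,s/2$ in turn. The defect $Q_k-\dy^{2k}u_0|_{y=0}$ lies in $H^{s-2k+1/2}(\mathbb T)$ and vanishes on $K$. Choose $g\in H^{s+1}(\mathbb T\times\RR_+)$ whose normal derivative of order $2k$ at $y=0$ is this defect, and whose lower order traces vanish. Then $g-R(g|_K)$ has the same traces and vanishes over $K$. Cut it off to $y\le\eps$ and add it to $u_0$. This restores the $k$th condition and keeps the earlier ones. Since $g\in C^2$ and $g=\dy g=0$ at $y=0$, it changes $\omega_0$ by $O(\eps)$, so positivity is preserved for small $\eps$.

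Theorem~\ref{thm:MW} now gives a monotone solution $u^K$ over $K$, with a life span and bounds that are independent of $K$.

\smallskip\noindent\emph{The constant $\delta$.}
This paragraph is needed only to obtain $\delta$ rather than $\delta'$ in (i). By $\LL\omega=0$ and \eqref{uv}, we have $|\dt\omega|\le C\wy^{-\sigma}$, which gives the lower bound in \eqref{Ol} for small $T$. For the upper bound we localize the maximum principle of \cite{MW1}. Let $\omega_\beta=\wy^{\sigma+\beta_2}\partial^\beta\omega$ and $S=\sum_{|\beta|\le2}\omega_\beta^2$. The Leibniz rule and \eqref{uv} give $|\LL\omega_\beta|\le C(1+|\dy\omega_\beta|)$, so
\[
\LL S=2\sum_{|\beta|\le2}\bigl(\omega_\beta\LL\omega_\beta-|\dy\omega_\beta|^2\bigr)\le C_1 .
\]
Initially $S\le\delta^{-4}/16$ over $K$. By interpolation, $\omega$ is H\"older continuous in time with values in $C^2$. Hence, for small $T$, the bounded subsolution $Z=(S-\delta^{-4}/8-C_1t)_+$ vanishes over $K$ when $t=0$ or $y\le1$. Integrate $\dt Z+\dx(uZ)+\dy(vZ)\le\dy^2Z$ against $\wy^{-2}dy$. Lemma~\ref{lem:cone} then applies to $\en=\int\wy^{-2}Z\,dy$ and $\fl=\int\wy^{-2}uZ\,dy$, so $Z=0$ over $K_t$. For small $T$ we conclude that $\sum|\omega_\beta|\le\sqrt{6S}\le\delta^{-2}$ there.

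\subsubsection{Glueing the local solutions}\label{sec:gl}

\begin{lemma}\label{lem:glue}
Let $K$ be any bounded open interval, and let $u$ and $u^*$ be solutions over $K_t$, $0\le t\le T$, with the same data. Assume that $u$ is monotone, and that
\begin{equation}\label{tame}
|v^*|\le C\wy,\qquad\|\wy^{-1}\dx u^*\|_{L^2_y}\le C,\qquad\wy^{-1}\bigl(u^*,\dt u^*,\dy u^*,\dx\dy u^*,\dy^2u^*\bigr)\in L^2_{x,y,t}.
\end{equation}
Then $u=u^*$.
\end{lemma}

\begin{proof}
The differences $\tu=u^*-u$ and $\tv=v^*-v$ satisfy
\[
(\LL+\tv\dy)\tu+\tu\,\dx u^*+\tv\omega=0,
\]
where $\LL$ is the operator associated with $u$. Set $q=\tu/\omega$, $h=\dy q$, and $\Omega=\dy\omega/\omega=O(\wy^{-1})$. Since $\LL\omega=0$, division by $\omega$ gives
\[
\dt q+u\dx q+\tv=\dy h+(2\Omega-v^*)h-(\dx u^*+\Omega\tv)q .
\]
Integrating by parts, $\tv=-\dx\dy^{-1}(q\,\dy u)=-\dx(uq)+\dy^{-1}\dx(uh)$. Therefore
\begin{equation}\label{q}
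\dt q+\dy^{-1}\dx(uh)=\dy h+bh+cq,\qquad b=2\Omega-v^*,\qquad c=-\dx\tu-\Omega\tv .
\end{equation}
By \eqref{uv} and \eqref{tame}, we have $|b|\le C\wy$ and $\|\wy^{-1}c\|_{L^2_y}\le C$.

For $t\le1/\Lambda$, let
\[
m=\exp(-y-\Lambda t\wy^2),\qquad\en=\int_0^\infty m^2h^2\,dy,\qquad\fl=\int_0^\infty u\,m^2h^2\,dy,\qquad N=\|\wy mh\|_{L^2_y}.
\]
The constants below do not depend on $\Lambda$. We have $|\dy m|\le3\wy m$, and
\[
\wy m(y)\le\langle y-y'\rangle e^{-(y-y')}\langle y'\rangle m(y'),\qquad 0\le y'\le y .
\]
Since $q=\dy^{-1}h$, the Cauchy--Schwarz inequality gives $\wy m|q|\le CN$. So each of $mbh$, $mcq$, and $h\,\dy m$ has $L^2_y$ norm at most $CN$.

Multiply \eqref{q} by $-\dy(m^2h)$ and integrate in $y$. We integrate by parts only on the left side, which vanishes at $y=0$. This is the standard $H^1$ estimate for a Dirichlet problem. It is justified because $q$, $\dt q$, $h$, $\dx h$, and $\dy h$ are square integrable against a negative power of $\wy$. We obtain
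\[
\frac12(\dt\en+\dx\fl)+\Lambda N^2+\frac12\int_0^\infty\dx u\,m^2h^2\,dy=-\int_0^\infty(m\dy h+mbh+mcq)(m\dy h+2h\,\dy m)\,dy\le CN^2 .
\]
Thus $\dt\en+\dx\fl\le0$ for large $\Lambda$. Since $|u|\le M$ and $q|_{t=0}=0$, Lemma~\ref{lem:cone} gives $h=0$, and so $\tu=0$, for $t\le1/\Lambda$. Finitely many repetitions reach $T$.
\end{proof}

Monotone solutions satisfy \eqref{tame}, by \eqref{uv} and \eqref{P1}. So does $u^J$ over $K\cap J'$, for $K$ as in subsection~\ref{sec:mo}. Indeed, the first two bounds follow from \eqref{chain}, since $\dx A=O(t)$ and $\|w\|_{L^\infty}+\|\de w\|\le Ct^{-1/2}$. For the third, note that for these $x$ the heat equation \eqref{f} has its datum bounded in $H^1_0(\RR_+)$ and its right side bounded in $L^2_{\eta,t}$. Hence $\dt f$ and $\de^2f$ are bounded in $L^2_{\eta,t}$. The same holds for $\dx\de f$ by Cauchy's inequality, and the chain rule costs at most one factor $y$.

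Now decrease $T$ so that $4MT\le\min(\ell,r)$ for every $J$. Consider all the solutions $u^K$ over $K_t$ and $u^J$ over $J'_t\supset J$. Their domains cover $\RR$, by the choice of $\ell$. The operation $I\mapsto I_t$ commutes with intersections, so any two of these solutions agree on their common domain. This follows from Lemma~\ref{lem:an} if both are of the form $u^J$, and from Lemma~\ref{lem:glue} otherwise. Together they define a solution $u$ on the half-plane. Each $I_t$ is a union of intervals $K_t$ of length at least $\ell/2$, so $u$ inherits the uniformly local bounds, as well as (i) and (ii).

\subsubsection{Uniqueness}\label{sec:un}
Another solution in the same class equals $u^J$ over each $J$ by Lemma~\ref{lem:an}, and equals $u^K$ over each $K_t$ by Lemma~\ref{lem:glue}. These intervals cover $\RR$. Theorem~\ref{thm:P} is proved.\qed

\begin{remark}\label{rem:sharp}
The statements in \cite{KMVW} have $I$ in place of $I_t$, although the glueing there is done on shrinking intervals. The shrinking is necessary. Let $U=1$ and
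\[
u_0=\varphi(y)+\eps\chi(y)\wy^{-3-\frac14\tanh x}(\log\wy)^{-2},
\]
with $\varphi,\chi$ smooth and $\varphi'>0$. Let $(\varphi,\chi)$ equal $(y,0)$ near $y=0$, and $(1-\wy^{-3},1)$ for large $y$. For small $\eps,\delta>0$, condition (M$^+$) holds on $I=(0,\infty)$ with $\gamma=1$ and $\sigma=4$, and (A) holds on $\RR$ with $\alpha=2$. Then $w=u-1$ is bounded in $E$, $v$ is bounded, and
\[
(\dt+\dx)w=\dy^2w-\dx(w^2)-\dy(vw).
\]
Fix $t\in(0,T]$ and nonnegative bump functions $\psi\in C_c^\infty(-t,0)$ and $\zeta\in C_c^\infty(1,2)$. As $L\to\infty$, the equation gives
\[
\iint w(x,y,t)\psi(x-t)\zeta(y/L)\,dx\,dy=\iint w(x,y,0)\psi(x)\zeta(y/L)\,dx\,dy+O(L^{-5/2}).
\]
For large $L$ the integral on the right is at least $L^{-2}/C$. So $u(t)>1$ somewhere over $(0,t)$, and $u(t)$ is not increasing in $y$ over all of $I$.
\end{remark}

\section{The main result for the hydrostatic Euler equations}

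Let $H^s_{\sigma,\rm uloc}(I)$ consist of the $\omega\in H^s_{\rm uloc}(I\times(0,1))$ with $\sigma\le\dy\omega\le\sigma^{-1}$. Continuity in time with values in this set means boundedness, together with continuity in $H^s$ over bounded intervals. Let
\[
\|\omega\|_{X_\tau(J)}^2=\sum_\beta\frac{\tau^{2|\beta|}(|\beta|+1)^2}{|\beta|!^2}\|\partial^\beta\omega\|^2_{L^2(J\times(0,1))}.
\]

\begin{theorem}\label{thm:HE}
Let $s\ge4$ be an integer, let $\sigma,\tau_0>0$, and let $\RR$ be covered by finitely many open intervals $I$ and $J$. For each $I$, assume that $\pm\omega_0\in H^s_{2\sigma,\rm uloc}(I)$ for one choice of sign. For each $J$, assume that $\omega_0\in X_\tau(J)$ for all $\tau<\tau_0$, and that $\omega_0$ is analytic in $x$ on a neighborhood of $\overline J$. Then for some $T>0$ there is exactly one solution of \eqref{HE} with datum $\omega_0$ such that $\pm\omega\in C([0,T];H^s_{\sigma,\rm uloc}(I))$ and $\omega\in C([0,T];X_{\tau_0/2}(J))$ for all $I$ and $J$.
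\end{theorem}

We quote two results. By \cite[Theorem~2.5]{MW2}, a $1$-periodic datum in $H^s_{2\sigma,\rm uloc}(\RR)$ has a periodic solution in $C([0,T];H^s_{\sigma,\rm uloc}(\RR))$, whose life span and norm are controlled by $s$, $\sigma$, and the norm of the datum.

The second is the abstract Cauchy--Kowalewski theorem \cite{Ni}. Let $\|\cdot\|_\tau$, $0<\tau\le\tau_1$, be the increasing norms of a scale of Banach spaces, and let $B$ be bilinear with
\begin{equation}\label{CK}
\|B(f,g)\|_{\tau'}\le C(\tau-\tau')^{-1}\|f\|_\tau\|g\|_\tau,\qquad\tau'<\tau\le\tau_1 .
\end{equation}
If $\|f_0\|_{\tau_1}<\infty$ and $\tau<\tau_1$, then $\dt f=B(f,f)$ has a local solution with datum $f_0$ that is continuous in $\|\cdot\|_\tau$. It is unique among solutions that are continuous in any one norm of the scale.

\begin{proof}[Proof of Theorem~\ref{thm:HE}]
Enlarge $J$ slightly to an open interval $J'\supset\overline J$, and set
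\[
|f|_\tau=\sum_\beta\frac{\tau^{|\beta|}}{|\beta|!}\|\partial^\beta f\|_{H^2(J'\times(0,1))},\qquad\|f\|_\tau=|f|_\tau+|\nabla f|_\tau .
\]
By Taylor's formula in $x$, we have $\|\omega_0\|_{3\tau_0/4}<\infty$ if the enlargement is small. Products, $\dy^{-1}$, and the vertical mean are bounded in $|\cdot|_\tau$, and $|\nabla f|_{\tau'}\le C(\tau-\tau')^{-1}|f|_\tau$. Each product in $\nabla(u\dx\omega+v\dy\omega)$ has at most one factor with two derivatives of $\omega$. Hence \eqref{CK} holds. We obtain a solution over $J'$ that is continuous in $\|\cdot\|_{2\tau_0/3}$, and uniqueness of analytic solutions over every subinterval.

Over each $K\subset I$ of length $\ell$, extend $\omega_0$ periodically by the reflection and composition of subsection~\ref{sec:mo}. The Rayleigh condition persists with a smaller $\sigma$, because $\dy\omega_0$ is Lipschitz. So \cite{MW2} and the symmetry $(x,u)\mapsto(-x,-u)$ give solutions over these intervals, with a common life span and common bounds.

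Let $\omega$ and $\omega^*$ be two solutions with the same datum, both bounded in $H^4$ over a bounded interval. Suppose that $|\dy\omega|$ is bounded below; by symmetry, let $\dy\omega>0$. With $D=\dt+u^*\dx+v^*\dy$, the difference $\tom=\omega^*-\omega$ obeys $D\tom+\tu\,\dx\omega+\tv\,\dy\omega=0$. Since $\tv$ vanishes at $y=0,1$, we have $2\int_0^1\tv\tom\,dy=\dx\int_0^1\tu^2\,dy$. Multiplying by $2\tom/\dy\omega$, as in \cite{MW2,KMVW}, we get
\[
\dt\int_0^1\frac{\tom^2}{\dy\omega}\,dy+\dx\int_0^1\Bigl(\frac{u^*\tom^2}{\dy\omega}+\tu^2\Bigr)dy=\int_0^1\Bigl(\tom^2D\frac1{\dy\omega}-\frac{2\tu\tom\,\dx\omega}{\dy\omega}\Bigr)dy .
\]
The coefficients are bounded, and $\|\tu\|_{L^2_y}\le\|\tom\|_{L^2_y}$. So Lemma~\ref{lem:cone} applies with any $M\ge\sup|u^*|+\sup|\dy\omega|$, and $\omega=\omega^*$ over the shrinking interval.

The local solutions now glue as in subsection~\ref{sec:gl}. The resulting solution is bounded in $H^s_{\rm uloc}$ on the whole strip, and is continuous in $H^s$ over bounded intervals. In particular $\dt\dy\omega$ is bounded, so $\sigma\le\pm\dy\omega\le\sigma^{-1}$ over all of $I$ for small $T$. Uniqueness follows as in subsection~\ref{sec:un}. In that step we let the competing solution play the role of $\omega$, so that $M$ does not depend on it.
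\end{proof}

\end{document}
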